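# A short proof that Hecke operators give $N$-Koszul algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai, Kriegk and Lorenz proved that the $N$-homogeneous symmetric and Grassmann algebras of a Hecke operator are $N$-Koszul. We give a direct proof, consisting of one triangular change of basis in the Hecke algebra and one observation about overlapping intervals. It uses no confluence, no Drinfeld–Jimbo operator, no Schur–Weyl duality and no Koszulity criterion. The same triangularity argument leads to their super MacMahon master theorem.

## 1. Introduction

### 1.1. The theorem

Let $\mathbf k$ be a field and let $0\ne q\in\mathbf k$ satisfy
$$[m]:=1+q+\dots+q^{m-1}\neq0\qquad\text{for all }m\ge1 .$$
The Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$, subject to
$$(T_i+1)(T_i-q)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|\ge2).$$
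Write $s_i=(i,i+1)\in\mathfrak S_n$, and let $\ell$ be the length function. We use two textbook facts [M2, Chapters 1 and 3].

* **(H1)** $H_n$ has a basis $\{T_u:u\in\mathfrak S_n\}$, where $T_u=T_{i_1}\cdots T_{i_r}$ for any reduced expression $u=s_{i_1}\cdots s_{i_r}$.
* **(H2)** $H_n$ is semisimple. For $q=1$ this is Maschke's theorem.

The $q$-symmetrizer is $X_n=([1][2]\cdots[n])^{-1}\sum_uT_u$.

A *Hecke operator* on a vector space $V$ is a linear map $R\colon V^{\otimes2}\to V^{\otimes2}$ satisfying $(R+1)(R-q)=0$ and the braid relation. It makes $V^{\otimes n}$ an $H_n$-module, with $T_i$ acting by $R$ on the factors $i$ and $i+1$. The map $-qR^{-1}$ is again a Hecke operator. For $N\ge2$ put
$$\Lambda_{R,N}=T(V)/(X_NV^{\otimes N}),\qquad S_{R,N}=\Lambda_{-qR^{-1},N},$$
and define
$$\nu(2j)=jN,\qquad \nu(2j+1)=jN+1 .$$
A connected graded algebra $A$ is *$N$-Koszul* if $\operatorname{Tor}_i^A(\mathbf k,\mathbf k)$ is concentrated in degree $\nu(i)$ for every $i\geq 0$ [B].

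**Theorem A** ([HKL, Theorem 4.5]). *For every Hecke operator $R$ and every $N\ge2$, the algebra $A=\Lambda_{R,N}$ is $N$-Koszul, and*
$$\operatorname{Tor}^A_i(\mathbf k,\mathbf k)\cong X_{\nu(i)}V^{\otimes\nu(i)} .$$
*Consequently $S_{R,N}$ is also $N$-Koszul.*

In [HKL], $V$ is a finite-dimensional superspace, $R$ is even, and $\operatorname{char}\mathbf k\ne2$. Parity affects neither the underlying graded algebra nor the Koszul property, so the statement above contains theirs. We need no assumption on $\dim V$ or on the characteristic beyond $[m]\neq0$.

### 1.2. Earlier proofs

The case $N=2$ is due to Gurevich [G]; see also Wambst [W] and Hai [H]. Skryabin [Sk] treats that case by direct Hecke algebra arguments, and allows roots of unity under a condition on the modules $V^{\otimes n}$. For general $N$, Berger [B] proved the theorem for the ordinary antisymmetrizer algebras.

The only published proof of the full theorem that I know is that of [HKL]. It has four stages.

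1. Compute the symmetrizer of the Drinfeld–Jimbo operator, and verify confluence of the associated reduction operators.
2. Apply Berger's theorem that confluence implies distributivity.
3. Transfer distributivity to an arbitrary $R$, as in [H]. This uses (H2) and the theorem that every simple $H_n$-module occurs in a Drinfeld–Jimbo tensor space.
4. Verify Berger's "extra condition", and apply his theorem that this condition and distributivity imply $N$-Koszulity.

One can replace stages 1–3 by Gurevich's theorem together with Backelin's theorem that quadratic Koszul algebras are distributive [PP, Chapter 2, Theorem 4.1]. That route rests on three substantial results, those of Gurevich, Backelin and Berger. Chenavier [C] constructs a contracting homotopy for Koszul complexes, but requires a confluent presentation as input.

### 1.3. What is new

The contribution is the proof in Sections 2 and 3. It uses none of the theorems listed in §1.2. Its only inputs are (H1) and (H2), which [HKL] also uses. An optional appendix shows that (H2) is only a shortcut.

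The starting point is that, in the regular representation, the $q$-eigenspace of $T_i$ has a description that does not involve $q$. Sums over rearrangements of words then give one basis adapted to all these eigenspaces. This yields a distributive law, from which we read off the kernel of each Koszul differential.

I do not claim the distributive law or this kind of basis as new. The law also follows from the theorems of Gurevich and Backelin. Bases of parabolic coset sums go back to Solomon [So], and close variants appear in [DDJO] and [HT]. The complex in Section 3 is Berger's [B].

Section 4 proves the other principal result of [HKL], the super master theorem.

## 2. A distributive law

Fix $n$ and write $H=H_n$. For a left $H$-module $M$ and $S\subseteq\{1,\dots,n-1\}$, put
$$M^S=\{m\in M: T_im=qm\text{ for all }i\in S\}.$$

**Lemma.** *For every $H$-module $M$ and all subsets $S,S_1,\dots,S_r$,*
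$$M^S\cap\bigl(M^{S_1}+\dots+M^{S_r}\bigr)=M^{S\cup S_1}+\dots+M^{S\cup S_r}.\tag{1}$$

*Proof.* Both sides commute with direct sums, so (1) holds for a direct sum exactly when it holds for each summand. By (H2), every module is a summand of a free module. We may therefore assume $M=H$.

Write $u\in\mathfrak S_n$ as the word $u_1\cdots u_n$ with $u_j=u^{-1}(j)$. Then $s_iu$ is obtained from $u$ by swapping the letters in positions $i$ and $i+1$. If $u$ is the shorter member of the pair $\{u,s_iu\}$, then (H1) and the quadratic relation give
$$(T_i-q)(\alpha T_u+\beta T_{s_iu})=(\alpha-\beta)(T_{s_iu}-qT_u).$$
These pairs partition $\mathfrak S_n$, so
$$H^S=\Bigl\{\sum_u f(u)T_u\ :\ f(s_iu)=f(u)\text{ for all }u\text{ and all }i\in S\Bigr\}.\tag{2}$$

Let $\operatorname{Asc}(w)=\{i:w_i<w_{i+1}\}$. Cut $w$ into its maximal increasing runs, and let $b_w$ be the sum of the $T_u$ over all words $u$ obtained by rearranging each run. For example, the runs of $2413$ are $24$ and $13$, so
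$$b_{2413}=T_{2413}+T_{2431}+T_{4213}+T_{4231}.$$
The lexicographically first word in $b_w$ is $w$. Hence the $b_w$ form a basis of $H$. We claim that
$$H^S=\operatorname{span}\{b_w: S\subseteq\operatorname{Asc}(w)\}.\tag{3}$$

The inclusion $\supseteq$ follows from (2). Conversely, let $0\ne h=\sum f(u)T_u\in H^S$, and let $w$ be its first word. For $i\in S$ the word $s_iw$ also occurs in $h$, by (2), so $w_i<w_{i+1}$. Thus $S\subseteq\operatorname{Asc}(w)$. Now $h-f(w)b_w$ lies in $H^S$, and it is zero or has a later first word. Repeating this step proves (3).

By (3), each side of (1) is spanned by those $b_w$ for which $\operatorname{Asc}(w)$ contains $S$ and at least one $S_j$. ∎

## 3. Proof of Theorem A

Put $W_m=(V^{\otimes m})^{\{1,\dots,m-1\}}$, so that $W_0=\mathbf k$ and $W_1=V$. By (2) we have $T_iX_m=qX_m$. Also $X_m$ is the identity on $W_m$, since $\sum_uq^{\ell(u)}=[1]\cdots[m]$. Hence $W_m=X_mV^{\otimes m}$ and $A=T(V)/(W_N)$.

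Since $W_{r+m}\subseteq V^{\otimes r}\otimes W_m$, there are maps of graded free left $A$-modules
$$\cdots\xrightarrow{\ d_4\ }A\otimes W_{N+1}\xrightarrow{\ d_3\ }A\otimes W_N\xrightarrow{\ d_2\ }A\otimes W_1\xrightarrow{\ d_1\ }A .\tag{4}$$
Here $d_i\colon A\otimes W_{\nu(i)}\to A\otimes W_{\nu(i-1)}$ multiplies the first $\nu(i)-\nu(i-1)$ tensor factors of $W_{\nu(i)}$ into $A$. The cokernel of $d_1$ is $\mathbf k$, and the functor $\mathbf k\otimes_A-$ kills every $d_i$. It therefore suffices to prove that $\ker d_i=\operatorname{im}d_{i+1}$ for $i\ge1$.

Fix $i\ge1$ and a total degree $n\ge\nu(i)$; in smaller degrees $A\otimes W_{\nu(i)}$ vanishes. Let $M=V^{\otimes n}$, and write $(r,t)$ for the set of integers strictly between $r$ and $t$. Thus
$$M^{(r,t)}=V^{\otimes r}\otimes W_{t-r}\otimes V^{\otimes(n-t)}\qquad(0\le r\le t\le n).$$
For $0\le r\le n$ put
$$L_r=M^{(r,n)},\qquad I_r=\sum_{N\le t\le r}M^{(t-N,t)},$$
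and put $L_r=0$ for $r<0$. Then $M/I_r=A_r\otimes V^{\otimes(n-r)}$, and the image of $L_r$ in this quotient is $A_r\otimes W_{n-r}$. Under these identifications, the maps in (4) are induced by the identity of $M$.

Let $a=n-\nu(i)$ and $c=n-\nu(i-1)$. Then $n-\nu(i+1)=c-N$ and $c-N<a<c$. In degree $n$,

* $\ker d_i$ is the image of $L_a\cap I_c$ in $M/I_a$;
* $\operatorname{im}d_{i+1}$ is the image of $L_{c-N}$ in $M/I_a$.

By the Lemma,
$$L_a\cap I_c=\sum_{N\le t\le c}M^{(t-N,t)\,\cup\,(a,n)} .$$
The terms with $t\le a$ lie in $I_a$. For each remaining term we have $t-N<a<t$. Its two intervals therefore merge into $(t-N,n)$, and the term equals $L_{t-N}$. These spaces increase with $t$, so their sum is $L_{c-N}$. (If $c<N$, there are no terms and $L_{c-N}=0$.)

Thus $L_a\cap I_c$ and $L_{c-N}$ have the same image in $M/I_a$. This proves Theorem A. ∎

## 4. The super master theorem

Assume now that $\operatorname{char}\mathbf k=0$. Let $V$ be a superspace with basis $x_1,\dots,x_d$, where $x_i$ has parity $\hat\imath=0$ for $i\le p$ and $\hat\imath=1$ for $i>p$. Take
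$$q=1,\qquad R(x_i\otimes x_j)=-(-1)^{\hat\imath\hat\jmath}\,x_j\otimes x_i .$$
Then $W_m$ is the space of super-antisymmetric $m$-tensors, and $A=\Lambda_{R,N}$ is the $N$-symmetric superalgebra $S_N(V)$ of [HKL].

For a word $w=w_1\cdots w_n$ in the letters $1,\dots,d$, put $|w|=n$, $x_w=x_{w_1}\cdots x_{w_n}$ and $\hat w=\sum_j\hat w_j$. Extend the definition of ascents by
$$\operatorname{Asc}(w)=\{i: w_i<w_{i+1}\ \text{ or }\ w_i=w_{i+1}>p\}.$$
Call $w$ *admissible* if $\operatorname{Asc}(w)$ does not contain $N-1$ consecutive integers. These words form the sets $\Lambda(p|d-p,N)_n$ of [HKL].

Let $B$ be the free supercommutative algebra on generators $z_{ij}$ of parity $\hat\imath+\hat\jmath$, and let $Z=(z_{ij})$ be the generic supermatrix. Put $y_j=\sum_ix_i\otimes z_{ij}$. Tensor products of superalgebras follow the rule of signs. Recall that the Berezinian
$$\operatorname{ber}\begin{pmatrix}P&Q\\Q'&P'\end{pmatrix}=\frac{\det(P-QP'^{-1}Q')}{\det P'}$$
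is multiplicative [Bz]. Define $e_m\in B$ by $\operatorname{ber}(1+tZ)=\sum_me_mt^m$.

**Theorem B** ([HKL, Theorem 5.4]). *The monomials $x_w$ with $w$ admissible form a basis of $A$. For such $w$, let $Z(w)\in B$ be the coefficient of $x_w$ in $y_{w_1}\cdots y_{w_n}\in A\otimes B$. Then*
$$\Bigl(\sum_{w\text{ admissible}}(-1)^{\hat w}Z(w)\,t^{|w|}\Bigr)\Bigl(\sum_{i\ge0}(-1)^ie_{\nu(i)}\,t^{\nu(i)}\Bigr)=1 .$$

The purely even case is due to Etingof and Pak [EP]. Like them and [HKL], we follow Hai and Lorenz [HL] in taking traces on the Koszul complex.

*Proof.* **Step 1: the basis.** We repeat the proof of (3) in $M=V^{\otimes n}$. Let $G$ be the group generated by the $s_i$ with $i\in\operatorname{Asc}(w)$, and put
$$b_w=\sum_{u\in G}T_ux_w\in M^{\operatorname{Asc}(w)}.$$
The group $G$ rearranges weakly increasing blocks of $w$, so $w$ is the first word in its orbit. The stabilizer of $w$ in $G$ is generated by the $s_i$ with $w_i=w_{i+1}>p$, and the corresponding $T_i$ fix $x_w$. Hence $x_w$ has a positive integer coefficient in $b_w$, and the $b_w$ form a triangular basis of $M$.

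Let $w$ be the first word of a nonzero element of $M^S$, and let $i\in S$. If $w_i>w_{i+1}$, the earlier word $s_iw$ would also occur. If $w_i=w_{i+1}\le p$, the coefficient of $x_w$ would equal its own negative. Both are impossible, so $S\subseteq\operatorname{Asc}(w)$. Subtracting multiples of $b_w$ as before gives
$$M^S=\operatorname{span}\{b_w:S\subseteq\operatorname{Asc}(w)\}.\tag{5}$$
In particular, $I_n$ is spanned by the $b_w$ with $w$ not admissible. These elements and the admissible $x_w$ together form a triangular basis of $M$. So the admissible $x_w$ form a basis of $A_n=M/I_n$.

**Step 2: supertraces.** Let $\xi$ be the algebra endomorphism of $T(V)\otimes B$ that fixes $B$ and sends $x_j$ to $y_j$. We have
$$y_iy_j=\sum_{k,l}(-1)^{(\hat k+\hat\imath)\hat l}\,x_kx_l\otimes z_{ki}z_{lj}.$$
Supercommutativity of $B$ gives $(R\otimes1)(y_iy_j)=-(-1)^{\hat\imath\hat\jmath}y_jy_i$. Hence $\xi$ commutes with every $T_i$ and preserves every $M^S\otimes B$. It therefore acts on $A_n\otimes B$, on $W_m\otimes B$, and on the complex (4) tensored with $B$.

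The supertrace of an even $B$-linear endomorphism is the sum of its diagonal entries, each signed by the parity of the basis vector. Let $\alpha_n$ and $\omega_m$ be the supertraces of $\xi$ on $A_n\otimes B$ and $W_m\otimes B$. By Step 1,
$$\alpha_n=\sum_{w\text{ admissible},\ |w|=n}(-1)^{\hat w}Z(w).$$
In each degree $n>0$, (4) is a finite exact complex of finite-dimensional superspaces. Supertraces are additive on such complexes after tensoring with $B$, and multiplicative on tensor products. So $\sum_i(-1)^i\alpha_{n-\nu(i)}\omega_{\nu(i)}=0$, with $\alpha_r=0$ for $r<0$. Since $\alpha_0=\omega_0=1$,
$$\Bigl(\sum_n\alpha_nt^n\Bigr)\Bigl(\sum_i(-1)^i\omega_{\nu(i)}t^{\nu(i)}\Bigr)=1 .$$

**Step 3: $\omega_m=e_m$.** This identity is known [KV]; we include a proof. Both sides are compatible with extension of $B$, and both are invariant under conjugation of $Z$ by an invertible even supermatrix. We use this to make $Z$ diagonal.

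Let $F$ be an algebraic closure of the field of rational functions in the even $z_{ij}$. Embed $B$ in the exterior algebra over $F$ on the odd $z_{ij}$, and let $J$ be the nilpotent ideal that they generate. Modulo $J$, the matrix $Z$ is block diagonal with $d$ distinct eigenvalues. After a block diagonal conjugation over $F$, we have
$$Z=\Delta+E,\qquad\Delta=\operatorname{diag}(\lambda_1,\dots,\lambda_d),$$
where the differences $\lambda_i-\lambda_j$ $(i\ne j)$ are invertible, and $E$ has zero diagonal and entries in $J^r$ for some $r\ge1$.

Put $U_{ij}=E_{ij}/(\lambda_i-\lambda_j)$ for $i\ne j$, and $U_{ii}=0$. Then
$$(1+U)Z(1+U)^{-1}\equiv\Delta+E+U\Delta-\Delta U=\Delta\pmod{J^{2r}}.$$
Finitely many such conjugations make $Z$ diagonal.

Suppose then that $Z=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. By (5), $W_m$ has a basis of elements $b_w$, where $w$ is weakly increasing with no repeated even letter. The map $\xi$ multiplies $b_w$ by $\lambda_{w_1}\cdots\lambda_{w_m}$. Therefore
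$$\sum_m\omega_mt^m=\prod_{i\le p}(1+\lambda_it)\prod_{i>p}(1+\lambda_it)^{-1}=\operatorname{ber}(1+tZ).$$
This completes the proof. ∎

## Appendix. Semisimplicity is only a shortcut

We used (H2) once, to pass from $H$ to an arbitrary module in the Lemma. Here is a way to make that passage using only (H1) and its consequences (2) and (3). It produces a decomposition of the kind studied in [So] and [M1].

Let $G_S$ be the group generated by the $s_i$ with $i\in S$, and put
$$X_S=\frac{\sum_{u\in G_S}T_u}{\sum_{u\in G_S}q^{\ell(u)}},\qquad Y_S=\frac{\sum_{u\in G_S}(-q)^{-\ell(u)}T_u}{\sum_{u\in G_S}q^{-\ell(u)}} .$$
The denominators are products of $q$-integers and powers of $q$, so they are nonzero. As in Section 3, $M^S=X_SM$. Thus $H^S=X_SH$ is a right ideal, and $M^S=H^SM$.

For disjoint subsets $D$ and $S$, consider the right $H$-module
$$Q(D,S)=H^D\Big/\sum_{i\in S}H^{D\cup\{i\}} .$$
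We show by induction on $|D|$ that it is projective.

For $D=\emptyset$, let $J_S=\sum_{i\in S}H^{\{i\}}=\sum_{i\in S}(T_i+1)H$. Pairing $u$ with $us_i$ shows that $Y_S\in H(T_i-q)$ for $i\in S$, so $Y_SJ_S=0$. Modulo $J_S$ we have $T_ih\equiv-h$ for all $h\in H$ and $i\in S$, and hence $Y_Sh\equiv h$. So the map $h+J_S\mapsto Y_Sh$ splits the surjection $H\to Q(\emptyset,S)$.

In general, (3) shows that $Q(D,S)$ has a basis given by the $b_w$ for which $\operatorname{Asc}(w)$ contains $D$ and is disjoint from $S$. For $j\notin D\cup S$, the natural sequence
$$0\to Q(D\cup\{j\},S)\to Q(D,S)\to Q(D,S\cup\{j\})\to0$$
is therefore exact. Its last two modules are projective by induction, so the first is too.

Taking $S$ to be the complement of $D$, we obtain right ideals $E_D$ with
$$H^D=E_D\oplus\sum_{i\notin D}H^{D\cup\{i\}} .$$
Descending induction gives $H^S=\sum_{D\supseteq S}E_D$. By (3), $\dim E_D$ is the number of permutations with ascent set $D$. These dimensions sum to $n!$, so $H=\bigoplus_DE_D$. Tensoring with $M$ over $H$ gives
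$$M=\bigoplus_DE_DM,\qquad M^S=\bigoplus_{D\supseteq S}E_DM ,$$
and (1) follows.
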